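\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{The topology of the automorphism groups of extensions\\ of Kirchberg algebras by the compact operators}
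\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a unital essential extension of a unital Kirchberg algebra $A$ by the compact operators. We compute all homotopy groups of $\Aut E$, and we prove that $\Aut E$ is a Hilbert manifold if and only if the groups $KK^*(A,E)$ are countable. The UCT is not assumed. In particular, the automorphism groups of the Cuntz--Toeplitz algebras are identified up to homeomorphism.
\end{abstract}

\section{Introduction}
A Kirchberg algebra is a separable, nuclear, simple, purely infinite C*-algebra. We consider a unital essential extension
\begin{equation}\label{ext}
0\to\K\to E\xrightarrow{\pi}A\to0
\end{equation}
of a unital Kirchberg algebra $A$ by the compact operators, and we study $\Aut E$ with the point-norm topology. The basic example is the Cuntz--Toeplitz algebra $E_{n+1}$, whose quotient is the Cuntz algebra $\cO_{n+1}$.

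The topology of an automorphism group controls the locally trivial fields with the given fibre. For the quotient $A$, Dadarlat \cite{D} proved that $\pi_k(\Aut A)\cong KK^{k+1}(C_A,A)$ for $k\geq1$, where
\[C_A=\{g\in C_0((0,1],A)\mid g(1)\in\mathbb{C}1\}.\]
Later work deals with strongly self-absorbing algebras \cite{DP}, Cuntz--Krieger algebras \cite{MS}, equivariant automorphisms \cite{Kam} and inner automorphisms \cite{S2}. These results do not cover $E$, which is neither simple nor $\cO_\infty$-stable.

The closest earlier result is due to Sogabe \cite{S}. He proved that the inclusion of $\Aut E_{n+1}$ in the identity component $\End_0E_{n+1}$ of the endomorphism semigroup is a weak homotopy equivalence, and deduced that
\begin{equation}\label{sog}
\pi_1(\Aut E_{n+1})=\Z_n,\quad \pi_{2k+1}(\Aut E_{n+1})=\Z,\quad\pi_{2k}(\Aut E_{n+1})=0\qquad(k\geq1).
\end{equation}
This was applied to $\Aut\cO_{n+1}$ in \cite{IS}. The proof uses the generators of $E_{n+1}$ to identify $\End_0E_{n+1}$ with $U(E_{n+1})(1-e)$, where $e\in\K$ is a rank one projection. We know of no such computation for general extensions, and of no result on the local topology of $\Aut E_{n+1}$.

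We replace the generators by a dilation of \eqref{ext}. A circle bundle over $\Aut E$ turns out to be homotopy equivalent to a space of $*$-homomorphisms defined on $A$, and to these the Kirchberg--Phillips theorem applies.

Let $j\colon SA\to C_A$ be the inclusion and let $\ev\colon C_A\to\mathbb{C}$ be evaluation at $1$. Put
\[\eta=\ev^*[1_E]\in KK(C_A,E),\qquad \partial=\pi_*j^*\colon KK^1(C_A,E)=KK(C_A,SE)\to KK(A,A).\]
Let $\End^\times E$ be the space of unital endomorphisms $\rho$ of $E$ such that $\rho(e)$ has rank one and the induced endomorphism $\bar\rho$ of $A$ is a KK-equivalence.

\begin{thm}\label{A}
The following hold for every extension \eqref{ext}.
\begin{enumerate}
\item[(1)] We have $\pi_k(\Aut E)\cong KK^{k+1}(C_A,E)$ for $k\geq3$, and there is an exact sequence
\[0\to KK^1(C_A,E)\to\pi_2(\Aut E)\to\Z\xrightarrow{1\mapsto\eta}KK(C_A,E)\to\pi_1(\Aut E)\to0.\]
\item[(2)] The group $\pi_0(\Aut E)$ is isomorphic to $\{x\in KK^1(C_A,E)\mid 1+\partial x\text{ is invertible}\}$ with the product $x*y=x+y+x\circ j\circ S\pi\circ y$.
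\item[(3)] The inclusion $\Aut E\to\End^\times E$ is a weak homotopy equivalence.
\end{enumerate}
\end{thm}

Homotopy groups determine little about a space that lacks the homotopy type of a CW complex. Our second theorem says exactly when $\Aut E$ has such a homotopy type. A Hilbert manifold means a separable metrizable space locally homeomorphic to $\ell^2$.

\begin{thm}\label{B}
For every extension \eqref{ext}, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $\Aut E$ is a Hilbert manifold.
\item[(2)] $\Aut E$ has the homotopy type of a CW complex.
\item[(3)] The groups $KK^0(A,E)$ and $KK^1(A,E)$ are countable.
\end{enumerate}
If they hold, then the inclusion $\Aut E\to\End^\times E$ is a homotopy equivalence.
\end{thm}

Condition (3) holds whenever $A$ satisfies the UCT and has finitely generated K-groups. In general the three conditions can fail, and so can the last assertion (Examples \ref{uhf} and \ref{fail}).

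\begin{cor}\label{C}
For $n\geq1$, the inclusion $\Aut E_{n+1}\to\End_0E_{n+1}$ is a homotopy equivalence, and $\Aut E_{n+1}$ is homeomorphic to $U(E_{n+1})(1-e)$.
\end{cor}

Section 2 contains a version of Voiculescu's theorem over arbitrary separable metrizable spaces and the homotopy equivalence mentioned above (Theorem \ref{model}). That equivalence does not need $A$ to be a Kirchberg algebra. In Section 3 we prove the results stated here and give examples, one of which extends \eqref{sog} to $n=0$.

\section{Preliminaries}
\subsection{Notation and quoted results}
Hilbert spaces are separable, and $\K$ denotes the compact operators on the space in question. We write $H^\infty$ and $\phi^\infty$ for infinite repeats. The unitary group of $B$ is $U(B)$, and $U(1+J)$ consists of the unitaries congruent to $1$ modulo an ideal $J$. The set of unital endomorphisms of $B$ is $\End B$. Spaces of maps between C*-algebras carry the point-norm topology.

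The letter $X$ always denotes a compact metrizable space. We identify continuous maps $X\to\operatorname{Hom}(A,B)$ with $*$-homomorphisms $A\to C(X,B)$. Kasparov products are written as compositions and are taken $C(X)$-linearly, so that $KK(A,C(X,A))$ is a ring. See \cite{Bl} for KK-theory.

We use the theorem of Kirchberg and Phillips in the following form.

\begin{thm}[{\cite[Theorems A, B, F, G]{G}}]\label{KP}
Let $A$ be a unital Kirchberg algebra and let $B$ be a separable C*-algebra with a full properly infinite projection.
\begin{enumerate}
\item[(1)] Every $x\in KK(A,B)$ is the class of a $*$-homomorphism. It can be chosen unital if $B$ is unital and properly infinite and $x_*[1]=[1]$.
\item[(2)] Unital $*$-homomorphisms $\phi,\psi\colon A\to B$ with the same class are asymptotically unitarily equivalent. That is, $\Ad w_t\circ\psi\to\phi$ for a continuous path $(w_t)_{t\geq0}$ in $U(B)$.
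\item[(3)] A unital $*$-homomorphism $A\to C(X,A)$ with invertible class is asymptotically unitarily equivalent to one given by a map $X\to\Aut A$.
\end{enumerate}
\end{thm}

Two full properly infinite projections with the same $K_0$-class are equivalent. The map $\pi_0U(B)\to K_1(B)$ is onto if $B$ is unital and properly infinite \cite{C}, and it is bijective if $B$ is unital and $\cO_\infty$-stable \cite[Lemma 2.1.7]{P}.

Enders \cite[Section 3]{E} proved a version of the next lemma through a bound on the lengths of the paths. We avoid that bound by using quasicentral approximate units, in the manner of \cite{V}.

\begin{lem}\label{lift}
Let $A,B$ be separable unital C*-algebras, let $q\colon B\to B/J$ be a quotient map, and let $\phi\colon A\to B$ be a $*$-homomorphism. Let $(w_t)_{t\geq0}$ be a continuous path in $U(B/J)$ such that $w_0=1$ and $\Ad w_t\circ q\phi$ converges. Then it lifts to a continuous path $W_t\in U(B)$ such that $W_0=1$ and $\Ad W_t\circ\phi$ converges.
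\end{lem}
\begin{proof}
Let $\cF\subset B$ be finite, and let $(v_t)_{t\in[0,1]}$ be a unitary path in $B/J$ with $v_0=1$ and $\|[v_t,q(x)]\|<\epsilon$ for $x\in\cF$. We claim that it has a unitary lift starting at $1$ whose commutators with $\cF$ obey the same bound.

Take any unitary lift $V_t$ with $V_0=1$, and an approximate unit $(h_n)$ of $J$ that is quasicentral in $B$. The element $c=(1-h_n)_n$ of $B_\infty=\ell^\infty(B)/c_0(B)$ commutes with $B$ and annihilates $J$. Hence $g\otimes b\mapsto g(c)b$ defines a unital $*$-homomorphism $\Theta\colon C([0,1],B)\to B_\infty$ that vanishes on $C_0((0,1],J)$. The unitaries $Z_t=\Theta(s\mapsto V_{st})$ form a continuous path from $1$ whose image in $(B/J)_\infty$ is $v_t$. Since $[V_0,x]=0$, we have
\[\|[Z_t,x]\|\leq\max_s\|[v_s,q(x)]\|<\epsilon\qquad(x\in\cF).\]
Lift $Z$ to a continuous unitary path in $\ell^\infty(B)$ starting at $1$. Its coordinates are equicontinuous. So the late coordinates obey the bound with a fixed margin, and they lift $v$ up to a uniformly small error. We remove the error by lifting its logarithm. This proves the claim.

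Let $\cF_n\subset A$ be increasing finite sets with dense union. Choose $0=t_0<t_1<\cdots\to\infty$ so that $w_{t_n}^*w_t$ commutes with $q\phi(\cF_n)$ within $2^{-n}$ for $n\geq1$ and $t\geq t_n$. Lift these paths on $[t_n,t_{n+1}]$ by the claim, and multiply the lifts successively. The resulting path $W_t$ makes $\Ad W_t\circ\phi$ pointwise Cauchy.
\end{proof}

We refer to \cite{Sa} for absolute neighbourhood retracts (ANRs). Convex subsets of normed spaces are absolute extensors. Being an ANR is a local property, and it passes to open subsets, retracts and finite products. An ANR has the homotopy type of a CW complex, so a weak homotopy equivalence between ANRs is a homotopy equivalence. We also need the following.

\begin{thm}\label{ANR}
Let $M$ be a separable metrizable space.
\begin{enumerate}
\item[(1)] {\rm(Hanner \cite{H})} Let $h\colon M\times[0,\infty]\to M$ be continuous with $h(\cdot,\infty)=\id$. If the restriction of $h$ to $M\times[0,\infty)$ factors through an ANR, then $M$ is an ANR.
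\item[(2)] {\rm(Toru\'nczyk \cite{T})} Let $M$ be an ANR and $M_0\subset M$. Suppose that each map $g$ from a finite-dimensional cube to $M$ admits a homotopy $(g_t)_{t\in[0,\infty]}$ such that $g_\infty=g$ and $g_t$ has values in $M_0$ for $t<\infty$. Then $M_0$ is an ANR.
\item[(3)] {\rm(Dobrowolski--Toru\'nczyk \cite{DT})} A Polish group that is an ANR is a finite-dimensional Lie group or a Hilbert manifold.
\item[(4)] {\rm(Henderson--Schori \cite{HS})} Homotopy equivalent Hilbert manifolds are homeomorphic.
\end{enumerate}
\end{thm}

Part (1) is Hanner's domination criterion. Indeed, given an open cover of $M$, a partition of unity yields a continuous $t\colon M\to[0,\infty)$ such that each set $h(\{m\}\times[t(m),\infty])$ lies in a member of the cover. The hypothesis of (2) implies that $M\setminus M_0$ is locally homotopy negligible in the sense of \cite{T}.

\subsection{Voiculescu's theorem in families}
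For the rest of Section 2, $E\subset\mathbb{B}(H)$ is any separable unital C*-algebra containing $\K$ such that $A=E/\K$ is nuclear. An extension \eqref{ext} has this form.

Let $Y$ be a separable metrizable space. The bounded strong* continuous operator functions on $Y$ form a C*-algebra, in which the norm continuous compact-valued functions form a closed ideal. We write $b\equiv b'$ if $b-b'$ is compact-valued and norm continuous. For functions on $Y\times[0,\infty)$ we write $b\approx b'$ if, in addition, $b-b'$ extends norm continuously by zero to $Y\times\{\infty\}$. Both relations are preserved under multiplication by bounded strong* continuous functions.

The next two lemmas are variants of results in \cite{PPV,Kas,DE}. We need parameter spaces that are not locally compact, so we adapt Arveson's proof \cite{A}.

\begin{lem}\label{voi}
Let $(\phi_y)_{y\in Y}$ and $(\psi_y)_{y\in Y}$ be pointwise strongly continuous families of unital representations of $A$ on $H_1$ and $H_2$, with every $\psi_y$ faithful. There is a strong* continuous family of isometries $W\colon H_1\to H_2^\infty$ such that $W\phi(a)\equiv\psi^\infty(a)W$ for $a\in A$.
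\end{lem}
\begin{proof}
Let $\cF_n$ be increasing finite sets with dense union in the unit ball of $A$. Let $p_k$ be finite rank projections increasing to $1_{H_1}$. Given $\epsilon_n>0$, we construct norm continuous functions $0=h_0\leq h_1\leq\cdots\leq1$ on $Y$. Each $h_n$ will be locally dominated by some $p_k$ and will satisfy $h_n\geq p_n$ and $\|[h_n,\phi(a)]\|<\epsilon_n$ for $a\in\cF_{n+1}$.

Near a point $y$ we have $h_{n-1}\leq p_k$ for some $k\geq n$. Some convex combination of $p_k,p_{k+1},\dots$ satisfies the commutator inequalities at $y$ \cite{A}. It has finite rank, so it satisfies them near $y$. A locally finite partition of unity now produces $h_n$. If the $\epsilon_n$ are small enough, then $d_n=(h_n-h_{n-1})^{1/2}$ satisfies $\|[d_n,\phi(a)]\|\leq2^{-n}$ for $a\in\cF_n$.

Fix $n$. At each point $y$, Voiculescu's theorem gives an isometry $T\colon H_1\to H_2^\infty$ with
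\[\|d_n(T^*\psi^\infty(a)T-\phi(a))d_n\|<2^{-n}\qquad(a\in\cF_n).\]
This inequality persists near $y$. Take a countable locally finite partition of unity $(\lambda_i)$ subordinate to such neighbourhoods, with corresponding isometries $T_i$. The column $v_n=(\lambda_i^{1/2}T_id_n)_i$, which maps into $(H_2^\infty)^\infty\cong H_2^\infty$, is compact-valued and norm continuous. It satisfies $v_n^*v_n=d_n^2$ and $\|v_n^*\psi^\infty(a)v_n-d_n\phi(a)d_n\|\leq2^{-n}$ for $a\in\cF_n$.

The column $W=(v_n)_n$ is an isometry. It is strong* continuous because $h_n\geq p_n$. For $a\in\bigcup_n\cF_n$, the series
\[W^*\psi^\infty(a)W-\phi(a)=\sum_n\bigl(v_n^*\psi^\infty(a)v_n-d_n\phi(a)d_n+d_n[\phi(a),d_n]\bigr)\]
converges uniformly in norm. Thus $W^*\psi^\infty(a)W\equiv\phi(a)$ for all $a$. It follows that $b=W\phi(a)-\psi^\infty(a)W$ satisfies $b^*b\equiv0$, and hence $b\equiv0$.
\end{proof}

\begin{lem}\label{abs}
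Let $(\phi_y)$ be as above, and let $\beta\colon Y\to\End A$ be continuous with every $\beta_y$ injective. There is a strong* continuous family of unitaries $P(y,t)\colon H\to H\oplus H_1$, $t\in[0,\infty)$, with the following properties.
\begin{enumerate}
\item[(1)] $P(y',t)\xi\to\xi\oplus0$ as $(y',t)\to(y,\infty)$, for all $y\in Y$ and $\xi\in H$.
\item[(2)] For each $a\in A$ we have $PxP^*\approx x\oplus\phi_y(a)$ over the space $\{(y,x)\in Y\times E\mid\pi(x)=\beta_y(a)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\psi$ be a faithful unital representation of $A$. By Voiculescu's theorem there is an isometry $T$ into $H$ such that $xT-T\psi^\infty(\pi(x))$ is compact for all $x\in E$. Lemma \ref{voi} gives $W$ with $W(\phi^\infty(a)\otimes1_{\ell^2})\equiv\psi^\infty(\beta(a))W$.

Choose a continuous path of unit vectors $\delta_t\in\ell^2$ tending weakly to zero, and define $v\colon H_1^\infty\to H$ by $v\xi=TW(\xi\otimes\delta_t)$. The isometries $\xi\mapsto\xi\otimes\delta_t$ tend to zero in norm after composition with a compact operator, and their adjoints tend strongly to zero. Hence $xv\approx v\phi^\infty(a)$ and $v^*x\approx\phi^\infty(a)v^*$, and $v^*\to0$ strongly as $(y',t)\to(y,\infty)$. Let $\Sigma$ be the shift on $H_1^\infty$ and let $J\colon H_1\to H_1^\infty$ be the inclusion of the first summand. Then
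\[P=\begin{pmatrix}1-vv^*+v\Sigma^*v^*\\ J^*v^*\end{pmatrix}\]
is a unitary with both properties.
\end{proof}

\subsection{Implementing isometries and splittings}
Fix a unit vector $\xi_0\in H$, and let $e$ be the projection onto $\mathbb{C}\xi_0$. Let $\cV$ be the space of pairs $(\rho,V)$, where $\rho\in\End E$ and $V$ is an isometry of $H$ with $\rho(k)=VkV^*$ for $k\in\K$. We use the strong topology for $V$. Note that $\rho(x)V=Vx$ for $x\in E$.

If $\rho(e)$ has rank one, each unit vector $\xi$ in its range determines such a $V$ by $Vx\xi_0=\rho(x)\xi$. Therefore $\cV$ is a principal $S^1$-bundle over $\{\rho\mid\rho(e)\text{ has rank one}\}$, namely the pull-back of the Hopf bundle by $\rho\mapsto\rho(e)$. Let $\cU\subset\cV$ be the set where $V$ is unitary.

For a set $\Lambda\subset\End A$ of injective maps, let $\cU_\Lambda$ and $\cV_\Lambda$ be the subspaces where $\bar\rho\in\Lambda$. Every automorphism of $E$ preserves $\K$. Hence $G=\cU_{\Aut A}$ is the part of $\cV$ over $\Aut E$. It is a closed subgroup of $\Aut E\times U(H)$, so it is Polish, and we have a principal bundle
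\begin{equation}\label{circle}
S^1\to G\to\Aut E.
\end{equation}

Choose a unital completely positive section $s\colon A\to E$, and dilate it to a unital representation $\sigma$ of $A$ on $\tilde H=H\oplus H'$. The off-diagonal corners of $\sigma(a)$ are compact. After enlarging $H'$, we may assume that the $H'$-corner $s'(a)$ is non-compact for $a\neq0$. Put
\[I=(E\oplus0)+\K(\tilde H),\qquad D=\sigma(A)+I.\]
Then $D$ is a C*-algebra and $I$ is an ideal of it. Each element of $D$ has the form $(x\oplus s'(a))+k$ with $x\in E$, $a\in A$ and $k\in\K$. Sending this element to $\pi(x)$ and to $a$ defines $*$-homomorphisms $\pi,q\colon D\to A$. We have $\ker q=I$ and $(\pi,q)\colon D/\K\cong A\oplus A$. Let
\[\cS=\{\phi\colon A\to D\mid\phi\text{ is a unital $*$-homomorphism and }q\phi=\id_A\}.\]
We write $\bar\phi=\pi\phi$ and $\cS_\Lambda=\{\phi\in\cS\mid\bar\phi\in\Lambda\}$.

For $(\rho,V)\in\cV$ put $\tilde V=V\oplus1_{H'}$, and define $\tilde\rho\in\End D$ by
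\[\tilde\rho\bigl((x\oplus s'(a))+k\bigr)=(\rho(x)\oplus s'(a))+\tilde Vk\tilde V^*.\]
Then $\Phi(\rho,V)=\tilde\rho\sigma$ defines a continuous map $\Phi\colon\cV\to\cS$ with $\overline{\Phi(\rho,V)}=\bar\rho$.

\begin{thm}\label{model}
For every $\Lambda$, the maps $\Phi\colon\cU_\Lambda\to\cS_\Lambda$ and $\Phi\colon\cV_\Lambda\to\cS_\Lambda$ are homotopy equivalences. If $\cS_\Lambda$ is an ANR, then so are $\cU_\Lambda$ and $\cV_\Lambda$.
\end{thm}
\begin{proof}
First, we construct a map in the opposite direction. Two applications of Lemma \ref{abs} with $Y=\cS_\Lambda$ give unitaries $P,Q\colon H\to H\oplus\tilde H$, depending on $(\phi,t)$, such that
\begin{equation}\label{PQ}
PxP^*\approx x\oplus\phi(a)\ \text{ if }\pi(x)=a,\qquad QxQ^*\approx x\oplus\sigma(a)\ \text{ if }\pi(x)=\bar\phi(a).
\end{equation}
Let $F=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\oplus1$ on $H\oplus H\oplus H'$. The set $\mathcal{R}$ of unitaries in $F+\K$ is an ANR in the norm topology. For $R\in\mathcal{R}$ put $w=Q^*RP$. If $a=\pi(x)$, then
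\[wxw^*\equiv Q^*F\bigl(x\oplus s\bar\phi(a)\oplus s'(a)\bigr)F^*Q\equiv Q^*\bigl(s\bar\phi(a)\oplus\sigma(a)\bigr)Q\equiv s\bar\phi(a).\]
So $\Psi(\phi,R,t)=(\Ad w,w)$ defines a continuous map $\Psi\colon\cS_\Lambda\times\mathcal{R}\times[0,\infty)\to\cU_\Lambda$. Put $\Psi_0=\Psi(\cdot,F,0)$.

Second, we deform $\Psi_0\Phi$ to the identity. Choose a norm continuous path of positive contractions $h_t\in\K$ such that $h_0=0$, $h_t\to1$ strongly, and $\|[h_t,x]\|\to0$ for $x\in E$. Put $c_t=(1-h_t^2)^{1/2}$ and
\[R_t=R_t(\rho,V)=\begin{pmatrix}Vh_t&-\rho(c_t)\\ c_t&h_tV^*\end{pmatrix}\oplus1_{H'}.\]
The identity $\rho(c_t)=1-VV^*+Vc_tV^*$ shows that $R_t$ is unitary. Thus $R_t\in\mathcal{R}$, it depends continuously on $(\rho,V,t)$, and $R_0=F$. Let $\phi=\Phi(\rho,V)$, $x\in E$ and $a=\pi(x)$. We claim that
\begin{equation}\label{rot}
\|R_t(x\oplus\phi(a))R_t^*-\rho(x)\oplus\sigma(a)\|\to0\quad\text{uniformly in }(\rho,V).
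\end{equation}
Write $\sigma(a)=(x\oplus s'(a))+k$, so that $\phi(a)=(\rho(x)\oplus s'(a))+\tilde Vk\tilde V^*$. We have
\[R_t\bigl(x\oplus\rho(x)\oplus s'(a)\bigr)-\bigl(\rho(x)\oplus x\oplus s'(a)\bigr)R_t=\begin{pmatrix}V[h_t,x]&-\rho([c_t,x])\\ {[c_t,x]}&[h_t,x]V^*\end{pmatrix}\oplus0,\]
which tends to zero uniformly. Moreover $R_t(0,V\xi,\xi')=(-Vc_t\xi,h_t\xi,\xi')$ tends to $(0,\xi,\xi')$ uniformly in $V$. Hence $R_t(0\oplus\tilde Vk\tilde V^*)R_t^*\to0\oplus k$ uniformly, and \eqref{rot} follows.

Define $\Xi_t(\rho,V)=\Psi(\Phi(\rho,V),R_t(\rho,V),t)$ for $t<\infty$, and $\Xi_\infty=\id$. Let $w$ be the unitary belonging to $\Xi_t(\rho',V')$, and let $(\rho',V',t)\to(\rho,V,\infty)$. Then $wxw^*\to\rho(x)$ by \eqref{PQ} and \eqref{rot}. Also $w\xi\to V\xi$, by Lemma \ref{abs}(1) and the formula $R_t(\xi,0,0)=(V'h_t\xi,c_t\xi,0)$. So $\Xi$ is a homotopy from $\Psi_0\Phi$ to the identity of $\cV_\Lambda$, and it preserves $\cU_\Lambda$. For finite $t$ it factors through $\cS_\Lambda\times\mathcal{R}\times[0,\infty)$. The assertion about ANRs therefore follows from Theorem \ref{ANR}(1).

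Finally, we deform $\Phi\Psi_0$ to the identity. Extend $P$ and $Q$ to unitaries $\tilde P,\tilde Q\colon\tilde H\to\tilde H\oplus\tilde H$ by mapping $H'$ identically onto the copy of $H'$ in the first summand. As $t\to\infty$, both converge strongly to the inclusion of the first summand. Since $\sigma(a)$ and $\phi(a)$ are diagonal modulo $\K$, \eqref{PQ} gives
\[\tilde P\sigma(a)\tilde P^*\approx\sigma(a)\oplus\phi(a),\qquad\tilde Q\phi(a)\tilde Q^*\approx\phi(a)\oplus\sigma(a).\]
For $\lambda\in[0,1]$, let $F_\lambda$ rotate the two copies of $H$ through a right angle, as $F$ does, and rotate the two copies of $H'$ through $\lambda$ times that angle. The $H'$-corners of $\sigma(a)$ and $\phi(a)$ agree modulo $\K$. Hence
\[F_\lambda(\sigma(a)\oplus\phi(a))F_\lambda^*\equiv\phi(a)\oplus\sigma(a),\]
with equality for $\lambda=1$. It follows that $\Ad(\tilde Q^*F_\lambda\tilde P)(\sigma(a))\equiv\phi(a)$. So $\Ad(\tilde Q^*F_\lambda\tilde P)\circ\sigma$ is an element of $\cS_\Lambda$ depending continuously on $(\phi,\lambda,t)$. At $\lambda=t=0$ it equals $\Phi\Psi_0(\phi)$. For $\lambda=1$ it extends continuously by $\phi$ to $t=\infty$. This is the required homotopy.
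\end{proof}

\section{The main result}
From now on $A$ is a unital Kirchberg algebra.

\subsection{The homotopy groups of $\Aut E$}
Put $I_X=C(X,I)$ and $D_X=\sigma(A)+I_X$. The continuous maps $X\to\cS$ are exactly the unital $*$-homomorphisms that split $q\colon D_X\to A$. We call them splittings. Let $f=1_E\oplus0$. This is a full projection of $I$, and $fIf=E$. We therefore identify $KK(\cdot,C(X,E))$ with $KK(\cdot,I_X)$, which is the kernel of $q_*$ in $KK(\cdot,D_X)$.

\begin{lem}\label{K1}
The projection $f$ is properly infinite, and $\pi_0U(1+I_X)\to K_1(I_X)$ is bijective.
\end{lem}
\begin{proof}
Take isometries $s_1,s_2\in A$ with orthogonal ranges and $s_1s_1^*+s_2s_2^*\neq1$. The row $(s_1,s_2)$ is a non-unitary isometry modulo $\K$, so it lifts to an isometry $H\oplus H\to H$. The entries of this lift lie in $E$. Thus $f$ is properly infinite, and surjectivity follows.

Suppose that $[w]=0$. Then $\pi(w)$ is connected to $1$ in $U(C(X,A))$. Lifting a path, we may assume that $w\in1+C(X,\K)$. The class of $w$ in $K_1(C(X,\K))$ is then the boundary of an element of $K_1(SC(X,A))$, which is represented by a loop in $U(C(X,A))$ based at $1$. Lifting this loop in a suitable direction connects $1$ in $U(1+I_X)$ to a unitary $w'\in1+C(X,\K)$ with the same class in $K_1(C(X,\K))$ as $w$. Since $C(X,\K)$ is stable, $w'$ is connected to $w$.
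\end{proof}

Put $M(X)=KK(C_A,SC(X,E))$. The Puppe sequence of the unit map $1\colon\mathbb{C}\to A$ reads
\begin{equation}\label{puppe}
KK(A,SI_X)\xrightarrow{1^*}K_1(I_X)\xrightarrow{\ev^*}M(X)\xrightarrow{j^*}KK(A,I_X)\xrightarrow{1^*}K_0(I_X).
\end{equation}
We use a relative form of the difference class of Dadarlat \cite{D}. Given splittings $\phi$ and $\psi$, send $g\in C_A$ to the function on $(0,2)$ that equals $\phi(g(t))$ for $t\leq1$ and $\psi(g(2-t))$ for $t\geq1$. This is a $*$-homomorphism $C_A\to SD_X$ whose composition with $Sq$ is null-homotopic. So it defines a class $\langle\phi,\psi\rangle\in M(X)$. This class is homotopy invariant and natural in $X$, and it satisfies
\begin{equation}\label{rules}
\langle\phi,\psi\rangle+\langle\psi,\theta\rangle=\langle\phi,\theta\rangle,\qquad j^*\langle\phi,\psi\rangle=[\phi]-[\psi],\qquad\langle\Ad w\circ\psi,\psi\rangle=\ev^*[w]
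\end{equation}
for $w\in U(1+I_X)$.

The first identity follows by concatenating and contracting the part that retraces itself. The second is immediate. For the third, join $1$ to $w\oplus w^*$ by unitaries $z_r\in M_2(D_X)$, and put $p_r=z_r(1\oplus0)z_r^*$. The function $(r,t)\mapsto z_r(\psi(g(t))\oplus0)z_r^*$ on the unit square vanishes on the side $t=0$. Its restriction to the other three sides is therefore a null-homotopic $*$-homomorphism $C_A\to SM_2(D_X)$. This differs from the map defining $\langle\Ad w\circ\psi,\psi\rangle$ by the insertion of the loop $r\mapsto g(1)p_{1-r}$. Since $[p]-[p_0]\in K_0(SD_X)$ corresponds to $[w]$, the identity follows.

\begin{prop}\label{class}
The map $\chi\colon[X,\cS]\to M(X)$, $\chi(\phi)=\langle\phi,\sigma\rangle$, is bijective.
\end{prop}
\begin{proof}
We begin with two observations.

(a) Let $\psi$ be a splitting, and let $\theta\colon A\to I_X$ be a $*$-homomorphism with $[\theta(1)]=0$. The projections $f\oplus\theta(1)$ and $f\oplus0$ are full and properly infinite in $M_2(I_X)$, so they are equivalent. Adding $(1-f)\oplus0$ to a partial isometry between them gives $v\in(1\oplus0)+M_2(I_X)$ with $v^*v=1\oplus\theta(1)$ and $vv^*=1\oplus0$. Then $v(\psi\oplus\theta)v^*$ is a splitting of class $[\psi]+[\theta]$.

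(b) If two splittings satisfy $[\phi]=[\psi]$, then $\phi$ is homotopic through splittings to $\Ad w\circ\psi$ for some $w\in U(1+I_X)$. Indeed, Theorem \ref{KP}(2) gives $w_t\in U(D_X)$ with $\Ad w_t\circ\psi\to\phi$. The path $q(w_t)$ is asymptotically central in $A$. So we may replace $w_t$ by $w_t\psi(q(w_t))^*\in U(1+I_X)$.

Let $x\in M(X)$. By Theorem \ref{KP}(1), \eqref{puppe} and (a), there is a splitting $\phi$ with $[\phi]-[\sigma]=j^*x$. Then $x-\chi(\phi)=\ev^*[w]$ for some $w\in U(1+I_X)$, and $x=\chi(\Ad w\circ\phi)$ by \eqref{rules}. So $\chi$ is onto.

Suppose that $\langle\phi,\psi\rangle=0$. By (b) we may assume that $\phi=\Ad w\circ\psi$. Then $\ev^*[w]=0$, so $[w]$ lies in the image of $1^*$. Given $y\in KK(A,SI_X)\subset KK(A,C(S^1,I_X))$, represent it by a loop $(\theta_t)_{t\in[0,1]}$ of $*$-homomorphisms $A\to I_X$. We have $[\theta_0]=0$. Choose $v_0$ for $\theta_0$ as in (a), and choose a path $z_t\in U(1+I_X)$ with $z_0=1$ and $\theta_t(1)=z_t\theta_0(1)z_t^*$. With $v_t=v_0(1\oplus z_t^*)$, the maps $\psi_t=v_t(\psi\oplus\theta_t)v_t^*$ form a path of splittings. Moreover $\psi_1=\Ad w'\circ\psi_0$, where $w'=v_1v_0^*\in U(1+I_X)$. This unitary is the holonomy of the loop of projections $\theta_t(1)$, so $[w']=\pm1^*y$. We choose $y$ so that $[w']=[w]$.

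Since $[\psi_0]=[\psi]$, (b) shows that $\psi_0$ is homotopic to $\Ad u\circ\psi$ for some $u\in U(1+I_X)$. Hence $\Ad(u^*w'u)\circ\psi$ is homotopic to $\psi$. By Lemma \ref{K1}, $u^*w'u$ is connected to $w$. Thus $\phi$ is homotopic to $\psi$.
\end{proof}

Put $\partial=\pi_*j^*\colon M(X)\to KK(A,C(X,A))$. By \eqref{rules} we have $[\bar\phi]=1+\partial\chi(\phi)$.

\begin{lem}\label{push}
Let $\phi\colon X\to\cS$ be continuous, with $[\bar\phi]$ invertible in $KK(A,C(X,A))$. There is a homotopy $(\phi_t)_{t\in[0,\infty]}$ such that $\phi_\infty=\phi$ and $\phi_t(X)\subset\cS_{\Aut A}$ for $t<\infty$.
\end{lem}
\begin{proof}
By Theorem \ref{KP}(3), $\Ad w_t\circ\bar\phi\to\alpha$ for some $\alpha\colon X\to\Aut A$ and some unitary path $w_t$. Changing $\alpha$, we may assume that $w_0=1$. Apply Lemma \ref{lift} to the path $(w_t,1)$ in $D_X/C(X,\K)=C(X,A)\oplus A$. We obtain $W_t\in U(1+I_X)$ such that $\Ad W_t\circ\phi$ converges to a splitting $\phi'$ with $\pi\phi'=\alpha$. Take $\phi_t=\Ad W_t^*\circ\phi'$.
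\end{proof}

We can now compute all homotopy sets of $G$. Formulas of the same shape for $\Aut A$ appear in \cite{D,IS}.

\begin{thm}\label{sets}
For every compact metrizable space $X$, the map $\chi\circ\Phi$ is a group isomorphism
\[[X,G]\cong\{x\in M(X)\mid1+\partial x\text{ is invertible}\},\qquad x*y=x+y+x\circ j\circ S\pi\circ y.\]
\end{thm}
\begin{proof}
Apply Lemma \ref{push} over $X$ and over $X\times[0,1]$. It shows that $[X,\cS_{\Aut A}]$ is mapped bijectively onto the set of classes in $[X,\cS]$ with $[\bar\phi]$ invertible. Bijectivity now follows from Theorem \ref{model} and Proposition \ref{class}.

Let $(\rho,V)$ and $(\rho',V')$ be maps $X\to G$ with classes $x$ and $y$. The class of their product is
\[\langle\tilde\rho\tilde\rho'\sigma,\tilde\rho\sigma\rangle+\langle\tilde\rho\sigma,\sigma\rangle=[S\rho]\circ y+x.\]
Let $\iota\colon E\to C(X,E)$ be the constant embedding. The unitaries $R_t$, extended by the identity on a second copy of $H'$, lie in $M_2(D_X)$. So \eqref{rot} says that $\iota\oplus\tilde\rho\sigma\pi$ and $\rho\oplus\sigma\pi$ are asymptotically unitarily equivalent as maps $E\to M_2(D_X)$. Hence $[\rho]=[\iota]+(j^*x)\circ[\pi]$, which gives the product formula.
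\end{proof}

\begin{cor}\label{based}
Let $T$ be a finite or countable discrete set, let $k\geq1$, and let $X$ be the one-point compactification of $T\times\mathbb{R}^k$. The group $[X,G]_0$ of based homotopy classes is isomorphic, naturally in $X$, to $KK(C_A,SC_0(T\times\mathbb{R}^k,E))$. In particular, $\pi_k(G)\cong KK^{k+1}(C_A,E)$.
\end{cor}
\begin{proof}
Dividing a map by its value at the base point shows that $[X,G]_0$ is the kernel of $[X,G]\to\pi_0(G)$. Since $X$ is a suspension, the reduced diagonal $X\to X\wedge X$ is null-homotopic. So the product of two classes that vanish at the base point is zero. For such classes, $1+\partial x$ is invertible and $x*y=x+y$.
\end{proof}

Let $\cS^\times$ and $\cV^\times$ denote $\cS_\Lambda$ and $\cV_\Lambda$ for the set $\Lambda\subset\End A$ of KK-equivalences. If $X$ is contractible, then Lemma \ref{push} applies to every map $X\to\cS^\times$, because evaluation at a point is a ring isomorphism $KK(A,C(X,A))\to KK(A,A)$.

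\begin{proof}[Proof of Theorem \ref{A}]
The fibre of \eqref{circle} is the loop $z\mapsto(\id,z1_H)$. The map $\Phi$ sends it to $\Ad(zf+1-f)\circ\sigma$. By \eqref{rules} and Bott periodicity, its class in $\pi_1(G)\cong KK(C_A,E)$ is $\pm\eta$. Assertion (1) now follows from Corollary \ref{based} and the long exact sequence of \eqref{circle}. Assertion (2) is Theorem \ref{sets} for a point, since $\pi_0(G)=\pi_0(\Aut E)$.

Lemma \ref{push} for discs shows that $\cS_{\Aut A}\to\cS^\times$ is a weak homotopy equivalence. By Theorem \ref{model}, so is $G\to\cV^\times$. Since $\cV^\times$ is a circle bundle over $\End^\times E$ and $G$ is its restriction to $\Aut E$, assertion (3) follows.
\end{proof}

\subsection{The local structure of $\Aut E$}
The groups $K_*(E)$ are countable. By the Puppe sequence, $KK^*(A,E)$ is therefore countable if and only if $KK^*(C_A,E)$ is. We first show that countability forces a compactness property.

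\begin{lem}\label{sum}
Suppose that $KK^*(A,E)$ is countable. For every sequence of separable commutative C*-algebras $C_m$, the natural map
\[\bigoplus_mKK^*(A,C_m\otimes E)\to KK^*\Bigl(A,\bigoplus_mC_m\otimes E\Bigr)\]
is an isomorphism.
\end{lem}
\begin{proof}
Let $k\in\{1,2\}$, and let $\Omega$ be the Polish group of based maps $S^k\to G$. By Corollary \ref{based}, it has countably many path components. The paths in $\Omega$ starting at $1$ also form a Polish group. The endpoint homomorphism from this group to $\Omega$ has an image of countable index, hence a non-meagre image. By Pettis' theorem and the open mapping theorem for Polish groups \cite{Ke}, it is an open map. Consequently, if $u_m\to1$ in $\Omega$, then for large $m$ there are paths from $1$ to $u_m$ that converge uniformly to $1$.

A based map from the one-point compactification of $\mathbb{N}\times\mathbb{R}^k$ to $G$ is precisely such a sequence $(u_m)$. We have shown that its restriction to some tail is null-homotopic. By Corollary \ref{based}, every element of $KK^*(C_A,\bigoplus_{\mathbb{N}}E)$ is thus supported on finitely many summands. So $KK^*(C_A,\cdot)$ commutes with the direct sum $\bigoplus_{\mathbb{N}}E$. K-theory does too, and hence so does $KK^*(A,\cdot)$, by the five lemma.

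This proves the lemma when each $C_m$ is a countable direct sum of copies of $\mathbb{C}$ and $S\mathbb{C}$. In general, the UCT and a free resolution of $K_*(C_m)$ show that $C_m$ is KK-equivalent to the cone of a KK-morphism between two such sums. Countable direct sums and tensoring with $E$ preserve exact triangles \cite{MN}. Another application of the five lemma completes the proof.
\end{proof}

Let $\cC$ be the convex set of unital completely positive maps $\psi\colon A\to D$ with $q\psi=\id$. Fix a dense sequence $(a_n)$ in the unit ball of $A$, and put $d(\psi,\psi')=\sum_n2^{-n}\|\psi(a_n)-\psi'(a_n)\|$. Then $\cC$ is a separable convex subset of a normed space, and $\cS$ is closed in $\cC$.

The next lemma is a stability statement that is uniform in the parameter space. Its proof follows the scheme of Enders' work on semiprojectivity \cite[Section 4]{E}.

\begin{lem}\label{stab}
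Suppose that $KK^*(A,E)$ is countable. For each $\epsilon>0$ there is $\delta>0$ with the following property. Let $Z$ be a closed subset of a compact metrizable space $X$. Let $\psi\colon X\to\cC$ and $\phi\colon Z\to\cS$ be continuous, with $\dist(\psi,\cS)\leq\delta$ on $X$ and $d(\phi,\psi)\leq\delta$ on $Z$. Then $\phi$ extends to a continuous map $X\to\cS$ with $d(\phi,\psi)\leq\epsilon$ on $X$.
\end{lem}
\begin{proof}
Extend $\phi$ to a map into $\cC$, and interpolate linearly between this map and $\psi$ near $Z$. This changes $\psi$ by at most $2\delta$, so it suffices to treat the case $\psi|_Z=\phi$.

If the assertion fails, there are counterexamples $(X_m,Z_m,\psi_m)$ for a fixed $\epsilon$ and $\delta=1/m$. View $\psi_m$ as a map $A\to D_{X_m}$. The elements $\psi_m(ab)-\psi_m(a)\psi_m(b)$ lie in $C_0(X_m\setminus Z_m,I)$ and tend to zero. Put
\[J_k=\bigoplus_{m\geq k}C_0(X_m\setminus Z_m,I),\qquad B_k=\{(\psi_m(a))_{m\geq k}\mid a\in A\}+J_k\subset\prod_{m\geq k}D_{X_m}.\]
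We obtain unital semisplit extensions $0\to J_k\to B_k\xrightarrow{q}A\to0$, compatible with the projections $B_k\to B_{k+1}$.

By Lemma \ref{sum}, the class of this extension in $KK^1(A,J_k)$ vanishes for large $k$. Then there is $x\in KK(A,B_k)$ with $q_*x=1$. The element $x_*[1]-[1]$ comes from $K_0(J_k)$, so it vanishes after we increase $k$. We may also assume that $B_k$ is properly infinite. Indeed, if $s_1,s_2\in A$ are isometries with orthogonal ranges, then the row $(\psi_m(s_1),\psi_m(s_2))_{m\geq k}$ is almost an isometry for large $k$.

Theorem \ref{KP} now gives a unital $\theta\colon A\to B_k$ of class $x$ and a unitary path with $\Ad w_t\circ q\theta\to\id_A$. The maps $U(B_k)\to K_1(B_k)\to K_1(A)$ are onto, and $\pi_0U(A)=K_1(A)$. Hence $w_0$ lifts to a unitary in $B_k$, and we may assume that $w_0=1$. By Lemma \ref{lift}, there is a unital $*$-homomorphism $(\phi_m)_{m\geq k}\colon A\to B_k$ that splits $q$. It differs from $(\psi_m)_{m\geq k}$ by a map into $J_k$. Thus $\phi_m\colon X_m\to\cS$ agrees with $\psi_m$ on $Z_m$, and $\sup_{X_m}d(\phi_m,\psi_m)\to0$. This is a contradiction.
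\end{proof}

\begin{prop}\label{retract}
If $KK^*(A,E)$ is countable, then $\cS$ is an ANR.
\end{prop}
\begin{proof}
Choose $\epsilon_1>\epsilon_2>\cdots\to0$ so that Lemma \ref{stab} holds for each pair $(\epsilon,\delta)=(\epsilon_n,\epsilon_{n+1})$. We construct a retraction onto $\cS$ of the open set $N=\{c\in\cC\mid\dist(c,\cS)<\epsilon_8/2\}$.

Take a countable star-finite open cover $(O_i)$ of $N\setminus\cS$ with $\operatorname{diam}O_i\leq\frac12\dist(O_i,\cS)$. Its nerve $Y$ is a countable locally finite complex. Let $\kappa\colon N\setminus\cS\to Y$ be the map given by a subordinate partition of unity. Let $\psi\colon Y\to\cC$ be affine on simplices and send the vertex $i$ to a point of $O_i$. If $c$ belongs to all the sets $O_i$ that span a simplex, then
\begin{equation}\label{nerve}
d(\psi(y),c)\leq\tfrac12\dist(c,\cS)
\end{equation}
for every $y$ in that simplex. Hence $r(y)=\dist(\psi(y),\cS)$ satisfies $0<r<\epsilon_8$.

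Choose a proper continuous function $g\colon Y\to[0,\infty)$. The compact sets
\[Y_{a,b}=\{y\mid a\leq g(y)\leq a+1,\ \epsilon_{b+1}\leq r(y)\leq\epsilon_b\},\qquad a\geq0,\ b\geq8,\]
form a locally finite cover of $Y$. Divide them into four classes according to the parities of the integers $a$ and $b$. The sets in each class are pairwise disjoint.

We define $\phi\colon Y\to\cS$ on one class after another, so that $d(\phi,\psi)\leq\epsilon_{b-2i+1}$ on each $Y_{a,b}$ of the $i$-th class. Such a set meets only sets $Y_{a',b'}$ with $b'\geq b-1$. So $d(\phi,\psi)\leq\epsilon_{b-2i+2}$ on the closed part of it where $\phi$ is already defined, and Lemma \ref{stab} provides the extension. In the end $\phi$ is continuous, and $d(\phi,\psi)\leq\epsilon_{b-7}$ on $Y_{a,b}$.

Together with \eqref{nerve}, this shows that $d(\phi\kappa(c),c)\to0$ as $\dist(c,\cS)\to0$. Therefore $\phi\kappa$, extended by the identity of $\cS$, is a retraction $N\to\cS$.
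\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Condition (1) implies (2) because a Hilbert manifold is an ANR.

Assume (2), and take a homotopy equivalence from $\Aut E$ to a CW complex, which we may replace by an ANR. Close maps from $S^k$ into an ANR are homotopic. Hence the path components of the separable space $\operatorname{Map}(S^k,\Aut E)$ are open, and there are only countably many of them. Since $\Aut E$ is a topological group, $\pi_k(\Aut E)$ embeds in $[S^k,\Aut E]$ and is countable. Theorem \ref{A} for $k=3,4$ gives (3).

Assume (3). By Proposition \ref{retract}, $\cS$ is an ANR. Its subset $\cS^\times$ is a union of path components, so it is open and is an ANR. By Lemma \ref{push} and Theorem \ref{ANR}(2), $\cS_{\Aut A}$ is an ANR. Theorem \ref{model} shows that $G$ and $\cV^\times$ are ANRs. These are locally trivial bundles over $\Aut E$ and $\End^\times E$, so the two base spaces are ANRs as well. The weak homotopy equivalence of Theorem \ref{A}(3) is therefore a homotopy equivalence.

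Finally, the diagonal unitaries in $1+\K$ give tori of every dimension in the Polish group $\Aut E$. So it is not a finite-dimensional Lie group, and (1) follows from Theorem \ref{ANR}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By \cite[Section 2]{S}, $\End_0E_{n+1}$ consists of all unital endomorphisms $\rho$ for which $\rho(e)$ has rank one, and it is homeomorphic to $U(E_{n+1})(1-e)$. As it is path connected, it equals $\End^\times E_{n+1}$. By Theorem \ref{B}, the inclusion is a homotopy equivalence and $\Aut E_{n+1}$ is a Hilbert manifold.

The space $U(E_{n+1})(1-e)$ is the quotient of the Banach--Lie group $U(E_{n+1})$ by the circle $\{ze+1-e\}$. It is thus a manifold modelled on a separable infinite-dimensional Banach space, and such a Banach space is homeomorphic to $\ell^2$ by Kadec's theorem. Now apply Theorem \ref{ANR}(4).
\end{proof}

\begin{rem}
The arguments of Section 3 also apply when $E=A$, $D=A\oplus A$, $I=A\oplus0$ and $\sigma$ is the diagonal embedding. In that case $\cS=\End A$, the role of $G$ is played by $\cS_{\Aut A}=\Aut A$, and Theorem \ref{model} is not needed. It follows that $\Aut A$ is a Hilbert manifold if and only if $KK^*(A,A)$ is countable. In particular, $\Aut\cO_{n+1}$ is homeomorphic to $U(\cO_{n+1})$, and the contractible groups $\Aut\cO_2$ and $\Aut\cO_\infty$ are homeomorphic to $\ell^2$.
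\end{rem}

\subsection{Examples}
We use the convention $\Z_0=\Z$.

\begin{ex}
Let $E$ be any unital essential extension of $\cO_{n+1}$ by $\K$, where $1\leq n<\infty$. Then $K_1(E)=0$, and $K_0(E)$ is generated by $[1]$ and $[e]$ with a single relation $n[1]+m[e]=0$ for some integer $m$. The cone $C_{\cO_{n+1}}$ is KK-equivalent to $\mathbb{C}$, and $\ev$ corresponds to multiplication by $n$. So $\eta=n[1]$. By Theorems \ref{A} and \ref{B}, $\Aut E$ is a connected Hilbert manifold with
\[\pi_1=\Z_n\oplus\Z_{|m|},\qquad\pi_2=\begin{cases}\Z&m=0,\\0&m\neq0,\end{cases}\qquad\pi_{2k+1}=\Z\oplus\Z_{\gcd(m,n)},\qquad\pi_{2k+2}=0\quad(k\geq1).\]
For $E_{n+1}$ we have $m=1$, and we recover \eqref{sog}.
\end{ex}

\begin{ex}\label{uhf}
Let $A=\cO_\infty\otimes M_{2^\infty}$, and let $E$ be any extension \eqref{ext}. Here $K_0(C_A)=0$ and $K_1(C_A)=\Z[1/2]/\Z$. The UCT gives $KK^*(C_A,A)=0$, and hence
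\[\pi_3(\Aut E)\cong KK(C_A,\mathbb{C})\cong\operatorname{Ext}(\Z[1/2]/\Z,\Z).\]
This is the uncountable group of $2$-adic integers. So $\Aut E$ does not have the homotopy type of a CW complex, although $\Aut A$ is contractible \cite{DP}.
\end{ex}

\begin{ex}\label{fail}
Let $A$ satisfy the UCT, with $K_0(A)$ free on generators $g_1,g_2,\dots$, with $K_1(A)=0$ and with $[1]=0$. Let $E$ be a unital essential split extension. Let $X=\prod_{k\geq1}S^2$, and let $b_k\in K^0(X)$ be the Bott class of the $k$-th factor. Define $z\in KK(A,C(X,A))$ by $z(g_k)=b_kg_{k+1}$.

Since the extension splits and $[1]=0$, \eqref{puppe} shows that $z\in\partial M(X)$. Proposition \ref{class} and Theorem \ref{model} give a map $\rho\colon X\to\End E$ with $\rho(e)$ of rank one and $[\bar\rho]=1+z$. The class $z$ vanishes at each point, so $\rho$ has values in $\End^\times E$. However, $1+z$ is not surjective on $K_0(C(X,A))=\bigoplus_kK^0(X)g_k$. Indeed, a preimage of $g_1$ would have the non-zero coefficient $(-1)^kb_1\cdots b_k$ at $g_{k+1}$ for every $k$. Thus $\rho$ is not homotopic to a map into $\Aut E$, and $\Aut E\to\End^\times E$ is not a homotopy equivalence.
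\end{ex}

\begin{ex}
Theorem \ref{model} applies to the classical Toeplitz algebra $E_1$, for which $A=C(S^1)$. Take $H=\ell^2(\mathbb{N})\subset\tilde H=\ell^2(\Z)$, and let $\sigma(z)$ be the bilateral shift. The map $\phi\mapsto\phi(z)\sigma(z)^*$ identifies $\cS$ with $U(1+I)$. This is a principal $U(1+\K)$-bundle over the identity component of $U(C(S^1))$.

The subspace $\cS_{\Aut A}$ is the part lying over the functions $\beta(z)\bar z$, where $\beta$ is an orientation preserving homeomorphism of $S^1$. That set deformation retracts onto the constant functions, over which the bundle is trivial. Hence $G\simeq S^1\times U(1+\K)$. The fibre of \eqref{circle} corresponds to the loop $\lambda\mapsto\lambda e+1-e$, which generates $\pi_1U(1+\K)$. Therefore $\pi_k(\Aut E_1)$ is $\Z$ for odd $k$ and zero for even $k$. In other words, \eqref{sog} also holds for $n=0$.
\end{ex}

\end{document}
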